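\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Syzygies of commuting matrices]{Syzygies and the canonical module of the ring of commuting matrices}
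\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in characteristic zero, Hreinsd\'ottir's conjectures on the first syzygies, the generators of the canonical module and the first rows of the Betti table of the ring of two commuting $n\times n$ matrices. In particular, the Cohen--Macaulay type of this ring is the $n$th Catalan number. The proofs rest on a comparison between covariants of the isospectral commuting variety and cohomology on Hilbert schemes of points in the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be generic $n\times n$ matrices and let $S$ be the polynomial ring in their entries. Let $I$ be the ideal generated by the entries $z_{ij}$ of $Z=XY-YX$, and put $R=S/I$. Motzkin and Taussky \cite{mt} showed that the spectrum of $R$ is irreducible of dimension $n^2+n$. In characteristic zero, Ginzburg \cite{gin} proved that its normalization is Cohen--Macaulay. Recently Sempliner and Yang \cite{sy} settled the conjecture of Artin and Hochster by proving that $R$ itself is normal and Cohen--Macaulay. The minimal free resolution of $R$ over $S$ therefore has length $n^2-n$. These theorems do not say what the modules in the resolution are.

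Hreinsd\'ottir \cite{hre2} proposed a description of both ends of the resolution, on the basis of machine computations for small $n$. A relation among the $z_{ij}$ is a matrix $M$ over $S$ with $\tr(MZ)=0$, and certain noncommutative polynomials in $X$ and $Y$ have this property. Her first conjecture, which goes back to her 1997 thesis, is that such polynomials of degree less than $n$, together with the Koszul relations, generate all relations. She proved the part concerning linear relations in \cite{hre1}.

Her second conjecture concerns the ideal $J$ generated by the off-diagonal entries of $Z$. Knutson \cite{knu} proved that $J$ is a radical complete intersection of the same height as $I$. Thus $(J:I)/J$ is the canonical module of $R$, and the conjecture describes its generators as determinants. Finally, she observed a multiplicative pattern in the Betti table and conjectured that it governs the first $n-2$ rows.

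\subsection*{Results}
We work over $\C$. The statements below then hold over any field of characteristic zero. For a monomial $m=x^ay^b$, let $w_m$ be the average of all words containing $a$ letters $X$ and $b$ letters $Y$. Expanding the identity $\tr((\alpha X+\beta Y)^dZ)=0$ in $\alpha$ and $\beta$ gives
\[
\tr(w_mZ)=0 .
\]
We call these the \emph{trace relations}. The one for $m=1$ says that $z_{nn}$ is a redundant generator of $I$.

\begin{theoA}
Let $n\geq 3$. The module of relations among the $z_{ij}$ is minimally generated by the trace relations $w_m$ with $\deg m\leq n-1$ and the Koszul relations among the entries other than $z_{nn}$. In particular,
\[
\dim\Tor_2^S(R,\C)=\binom{n^2-1}{2}+\binom{n+1}{2}-1 .
\]
\end{theoA}

Given monomials $m_1,\dots,m_n$, let $\delta(m_1,\dots,m_n)\in S$ be the determinant of the matrix whose $j$th column is the diagonal of $w_{m_j}$.

\begin{theoB}
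Let $n\geq2$.
\begin{enumerate}
\item The ideal $(J:I)$ is generated by $J$ and the determinants $\delta(1,m_2,\dots,m_n)$ with $\deg m_j\leq n-1$.
\item The generating function of the bidegrees of the minimal generators of $(J:I)/J$ is the $q,t$-Catalan polynomial $C_n(q,t)$. Hence $R$ has Cohen--Macaulay type $\frac1{n+1}\binom{2n}{n}$.
\item The largest degree of a minimal generator is $\binom n2$, and there is one generator in each bidegree of this total degree.
\item Write $n=\binom{k+1}2+s$ with $0\leq s\leq k$. The smallest degree of a generator is $d_{\min}=\frac13k(k^2-1)+sk$, and there are $\binom{k+1}{s}$ generators of this degree. The Castelnuovo--Mumford regularity of $R$ is $n^2-n-d_{\min}$.
\end{enumerate}
\end{theoB}

The types $5$ and $14$ found in \cite{hre2} for $n=3$ and, conjecturally, for $n=4$ are thus Catalan numbers. Parts (1), (3) and (4) are as predicted there, with one correction. The number of generators of degree $d_{\min}$ was expected to be $s(k-s+1)+1$, and this first fails at $n=8$.

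Put $\beta_{i,d}=\dim\Tor_i^S(R,\C)_d$. The $j$th row of the Betti table consists of the numbers $\beta_{i,i+j}$.

\begin{theoC}
For $j\leq n-2$ and every $i$, the number $\beta_{i,i+j}$ is the coefficient of $u^iv^j$ in
\[
\frac{(1+uv)^{n^2-1}}{\prod_{d\geq1}(1-u^2v^d)^{d+1}} .
\]
For $j=n-1$ this coefficient is a lower bound.
\end{theoC}

For example, when $n=5$ the third row is $4,\,2096,\,558,\,72,\,4$. The first four entries were computed in \cite{hre2}. The tables there for $n=3,4$ also show that equality can fail in row $n-1$.

The three theorems come from one statement about the Koszul complex $K$ of the $n^2$ elements $z_{ij}$. Let $W=\mf S_n$ act diagonally on $P=\C[x_1,y_1,\dots,x_n,y_n]$, and let $\overline P=P/P_+^WP$ be the ring of diagonal coinvariants.

\begin{theoD}
The $R$-algebra $H_*(K)$ is generated by the classes of the trace relations. For every $r$ there is an isomorphism
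\[
H_r(K)\otimes_R\C\simeq(\overline P\otimes\wedge^r\C^n)^W .
\]
\end{theoD}

Theorem A is deduced from the case $r=1$ and Theorem B from the case $r=n$, where Haiman's work \cite{hai1,hai2} supplies the Catalan numbers. Theorem C uses all $r$. The $\GL_n$-invariant part of $H_*(K)$ has been studied before, see \cite{bfprw,lny}. The point of Theorem D is that the invariants generate everything else.

We now describe the method. Let $N$ be the normalization of the ring obtained from $R$ by adjoining the joint eigenvalues $(x_i,y_i)$ of $X$ and $Y$. Ginzburg's theorems and a duality argument express $H_*(K)$ in terms of $N$. The difficulty is to show that $N$ is generated over $R$ by the eigenvalues, that is, that normalizing was unnecessary. This was expected by Haiman (see \cite{gin}), but we know of no reference for it.

We test generation on covariants with values in $(\C^n)^{\otimes l}$, for all $l$. The obstruction is the cohomology in degree $l$ of a complex on the space of $n+l$ points in the plane. We compare this complex with a second one, in which the two sets of points exchange roles and which is a direct image from the isospectral Hilbert scheme of $l$ points. Depth estimates show that both complexes are determined by their restrictions away from the small diagonal, so they agree by induction. The second has no cohomology in degree $l$, because the punctual Hilbert scheme has dimension $l-1$. This way of recognizing a complex is the one used for intermediate extensions of coherent sheaves \cite{ab}.

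We do not determine the middle of the resolution. In particular, we do not treat the complete table for $n=4$ or the entries in the next to last column proposed in \cite{hre2}. We also say nothing about positive characteristic.

\subsection*{Organization}
Section \ref{sec:iso} recalls the results of Ginzburg and Haiman. Section \ref{sec:gen} is the technical center of the paper and proves that the eigenvalues generate $N$. Theorem D is proved in Section \ref{sec:kos}, and Theorems A, B and C in Section \ref{sec:app}.

\subsection*{Notations}
We put $V=\C^n$, $G=\GL(V)$ and $\mf g=\End(V)$, and identify $\mf g$ with its dual by the trace form. The irrelevant ideal of $S$ is $\mf m$. We write $\A$ for the affine \emph{plane} and $A=\C[x,y]$ for its coordinate ring. Thus $P$ is the coordinate ring of $\A^n$, with points $p_i=(x_i,y_i)$. We use freely that $R$ is a Cohen--Macaulay domain \cite{mt,sy}, in whose spectrum the simultaneously diagonalizable pairs are dense.

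\section{Isospectral varieties}\label{sec:iso}

This section collects the two outside inputs, together with some elementary consequences.

\subsection{The isospectral commuting variety}
Let $\mf X_n\subset\mf g^2\times\A^n$ be the closure of the set of points
\[
\bigl(g\diag(x_i)g^{-1},\ g\diag(y_i)g^{-1},\ p_1,\dots,p_n\bigr),\qquad g\in G.
\]
Its coordinate ring $R[P]$ is a domain generated by the subrings $R$ and $P$. It is finite over $R$ and generically Galois with group $W$. Let $N$ be its normalization, which carries an action of $G\times W$.

Let $\widetilde{\mf G}$ be the variety of triples $(\mf b,X,Y)$ with $\mf b\subset\mf g$ a Borel subalgebra and $X,Y\in\mf b$. We also write $\mf b$ and $\mf n=[\mf b,\mf b]$ for the tautological bundles on it. The diagonal entries $\theta_1,\dots,\theta_n$ are sections of $\mf b^*$ which trivialize $(\mf b/\mf n)^*$. Setting $p_i=(\theta_i(X),\theta_i(Y))$ defines a map $\widetilde{\mf G}\to\mf g^2\times\A^n$. The commutator $Z$ is a section of $\mf n$. Let $\mc A=\wedge^\bullet\mf n^*$ be its Koszul complex.

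\begin{theo}[Ginzburg {\cite[Theorems 1.3.3 and 1.6.1]{gin}}]\label{thm:gin}
The ring $N$ is Cohen--Macaulay. The hypercohomology of $\mc A$ on $\widetilde{\mf G}$ vanishes in nonzero degrees, and in degree zero it is isomorphic to $N$ as an $S\otimes P$-algebra.
\end{theo}

\begin{lemm}\label{lem:N}
\begin{enumerate}
\item $R^G=P^W$ and $N^G=P$.
\item The sequence $x_2-x_1,\dots,x_n-x_1$ is regular on $N$.
\item If $n\leq2$ then $N=R[P]$.
\item Split the $p_i$ into two groups, of sizes $n'$ and $n''$. Over the open subset of $\A^n$ where the groups are disjoint, we have
\[
\mf X_n\simeq G\times^{\GL_{n'}\times\GL_{n''}}(\mf X_{n'}\times\mf X_{n''}).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The ring $R^G$ is generated by traces of words \cite{pro}. In $R[P]$ these are the power sums $\sum_im(p_i)$, which generate $P^W$. Hence $R[P]^G=P$, and $N^G$ is finite over $P$. The general fiber of $\mf X_n\to\A^n$ is a single orbit, so $N^G$ lies in the fraction field of $P$. Thus $N^G=P$.

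(2) There are finitely many nilpotent orbits, and the commuting pairs with $X$ in a given orbit form a variety of dimension $n^2$. So our $n-1$ homogeneous elements cut out a locus of dimension $n^2+1$ in the spectrum of the graded Cohen--Macaulay ring $N$.

(3) The case $n=1$ is clear. For $n=2$, the linear coordinates $(X-x_1,Y-y_1)$ and $p_1$ identify $\mf X_2$ with the product of $\A$ and the cone of decomposable tensors in $\C^2\otimes V\otimes V^*$. This cone is normal.

(4) Let $A$ act on $V\otimes R[P]$ through $X$ and $Y$. The product of the ideals of the points $p_i$ annihilates this module, as one checks on diagonalizable pairs. Over our open set the two partial products are comaximal. They decompose $V$ as $V'\oplus V''$, which gives an equivariant map to $G/(\GL_{n'}\times\GL_{n''})$ with the stated fiber.
\end{proof}

\subsection{The isospectral Hilbert scheme}
Let $H_l$ be the Hilbert scheme of $l$ points in $\A$, and let $\widetilde H_l$ be the reduced fiber product of $H_l$ and $\A^l$ over $\A^l/\mf S_l$. It has dimension $2l$. The fibers of $\widetilde H_l\to\A^l$ have dimension at most $l-1$ when $l\geq1$ \cite{bri}. Let $\mc P$ be the direct image of $\mc O_{\widetilde H_l}$ on $H_l$.

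Let $\mc I$ be the ideal of the universal subscheme in $\widetilde H_l\times\A$. It is flat over $\widetilde H_l$ and has a locally free resolution of length one.

\begin{theo}[Haiman]\label{thm:hai}
\begin{enumerate}
\item The variety $\widetilde H_l$ is Cohen--Macaulay, so $\mc P$ is a vector bundle.
\item We have $\End(\mc P)=A^{\otimes l}\rtimes\mf S_l$, and $\Ext^i(\mc P,\mc P)=0$ for $i>0$.
\item We have $H^i(\widetilde H_l\times\A,\mc I)=0$ for $i>0$.
\end{enumerate}
\end{theo}

Part (1) is the main theorem of \cite{hai1}. Part (2) is a form of the derived McKay equivalence, see \cite{bkr,hai2}. Part (3) follows from the vanishing theorem of \cite{hai2}: the structure sheaves of $\widetilde H_l\times\A$ and of the universal subscheme have no higher cohomology, and $A^{\otimes(l+1)}$ surjects onto the global functions on each.

We also need the following facts from \cite{hai2}.

\begin{theo}[Haiman]\label{thm:cat}
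The sign component of $\overline P$ has bigraded Hilbert series $C_n(q,t)$ and dimension $\frac1{n+1}\binom{2n}n$. The space of diagonal harmonics, which is dual to $\overline P$, is generated from the Vandermonde determinant in the $x_i$ by the derivatives $\partial/\partial x_i$ and the operators $\sum_iy_i(\partial/\partial x_i)^a$ with $a\geq1$.
\end{theo}

\section{A generation theorem}\label{sec:gen}

The whole of this section is devoted to the following result.

\begin{theo}\label{thm:gen}
For every $n$ we have $N=R[P]$.
\end{theo}

\subsection{Two complexes}
Fix a finite-dimensional vector space $E$ of dimension at least two. For $n,l\geq0$ we consider $\A^{n+l}$, with points $p_1,\dots,p_n,s_1,\dots,s_l$ and coordinate ring $\mc O=P\otimes A^{\otimes l}$. We construct two bounded complexes of $\mc O$-modules with finitely generated cohomology. Both are equivariant for $\GL(E)$ and for translations of the plane.

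For the first, put $B=N\otimes\C[\Hom(E,V)]$, and let $\phi:E\to B\otimes V$ be the universal map. Consider the complex of $B\otimes A$-modules
\[
B\otimes A\otimes E\longrightarrow B\otimes V,\qquad f\otimes e\longmapsto f(X,Y)\phi(e),
\]
in cohomological degrees $0$ and $1$. Let $C=C(n,l)$ be the complex of $G$-invariants in its $l$th tensor power over $B$. Thus $C^j$ is the sum, over the subsets $T\subset\{1,\dots,l\}$ of size $j$, of the modules
\[
C_T=M_T\otimes(A\otimes E)^{\otimes T^c},\qquad M_T=(B\otimes V^{\otimes T})^G .
\]
The action of the center of $G$ forces elements of $M_T$ to have degree $|T|$ in $\phi$. So $M_T$ is finite over $N^G=P$, and $C^0=\mc O\otimes E^{\otimes l}$. On the support of $C_T$, each $s_t$ with $t\in T$ equals one of the $p_i$. The $M_T$ are vector-valued analogs of the polygraph rings of \cite{hai1}. Complexes of a similar shape appear in \cite{sca}.

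For the second, let $\mc V$ be the pullback to $\widetilde H_l$ of the vector bundle $(\mc P^\vee\otimes E^{\otimes l})^{\mf S_l}$. By Theorem \ref{thm:hai}(2) we have $\RG(\widetilde H_l,\mc V)=(A\otimes E)^{\otimes l}$. On $\widetilde H_l\times\A^n$ let $\mc I_i$ be the pullback of $\mc I$ by the point $p_i$, and put
\[
D=D(n,l)=\RG\bigl(\widetilde H_l\times\A^n,\ \mc V\otimes\mc I_1\otimes^{\mathrm L}\dots\otimes^{\mathrm L}\mc I_n\bigr).
\]

There are natural maps $C\to\mc O\otimes E^{\otimes l}\leftarrow D$. They are isomorphisms where no $s_t$ equals a $p_i$, and hence everywhere if $n=0$ or $l=0$. In particular they identify the generic fibers of $C$ and $D$.

\begin{lemm}\label{lem:fact}
Split the $n+l$ points into two groups, of types $(n',l')$ and $(n'',l'')$. Over the open set where the groups are disjoint, we have
\[
C(n,l)\simeq C(n',l')\boxtimes C(n'',l''),\qquad D(n,l)\simeq D(n',l')\boxtimes D(n'',l''),
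\]
compatibly with the identifications of generic fibers.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:N}(4), over this open set $M_T$ becomes the module of $\GL(V')\times\GL(V'')$-invariants in $B'\otimes B''\otimes(V'\oplus V'')^{\otimes T}$. If $s_t$ belongs to the first group, the summands with $V''$ in position $t$ are supported outside the open set, and likewise with the groups exchanged. This proves the claim for $C$.

Over the same open set $\widetilde H_l=\widetilde H_{l'}\times\widetilde H_{l''}$, and the universal subscheme is a disjoint union. The pullback of $\mc P$ to the locus of disjoint subschemes in $H_{l'}\times H_{l''}$ is induced from the $\mf S_{l'}\times\mf S_{l''}$-bundle $\mc P'\boxtimes\mc P''$. Hence $\mc V=\mc V'\boxtimes\mc V''$. Each $\mc I_i$ is pulled back from the factor of the group containing $p_i$. The K\"unneth formula now gives the claim for $D$.
\end{proof}

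\subsection{Estimates along the small diagonal}
Let $\Delta\subset\A^{n+l}$ be the locus where all the points coincide.

\begin{lemm}\label{lem:bounds}
Let $n,l\geq1$.
\begin{enumerate}
\item $H^i(C)=0$ for $i>l$, and $H^i(D)=0$ for $i\geq l$.
\item $H^i_\Delta(C)=H^i_\Delta(D)=0$ for $i<n+l-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is clear for $C$. For $D$ it follows from the bound on the fibers of $\widetilde H_l\to\A^l$.

For (2), consider the coordinates of $s_t-p_1$ for $t\notin T$, followed by $x_2-x_1,\dots,x_n-x_1$. They lie in the ideal of $\Delta$. They form a regular sequence on $C_T$ by Lemma \ref{lem:N}(2), since $M_T$ is a direct summand, as a $P$-module, of a sum of copies of $N$. Thus
\begin{equation}\label{eq:depth}
H^a_\Delta(C^j)=0\qquad\text{for } a<n-1+2(l-j),
\end{equation}
which gives the claim for $C$.

The preimage of $\Delta$ in the Cohen--Macaulay variety $\widetilde H_l\times\A^n$ has dimension at most $l+1$, hence codimension at least $2n+l-1$. The cohomology of a vector bundle with supports in it therefore vanishes in degrees below $2n+l-1$. The complex defining $D$ is represented by vector bundles in degrees $-n,\dots,0$, and the claim for $D$ follows.
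\end{proof}

When $n=1$ these bounds are slightly too weak, and we supplement them by a direct computation.

\begin{lemm}\label{lem:one}
Let $n=1$ and $l\geq2$.
\begin{enumerate}
\item As a representation of $\GL(E)$, the module $H^l_\Delta(C)$ is isotypic of type $\Sym^lE$.
\item The $\Sym^lE$-isotypic part of $D$ has no cohomology in positive degrees.
\item We have $H^l(C)=0$. The module $H^{l-1}(C)$ is zero if $l\geq3$, and is $\wedge^2E\otimes\mc O_\Delta$ if $l=2$.
\item If $l=2$ then $H^1(D)\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Here $M_T=P\otimes\Sym^{|T|}E$. By \eqref{eq:depth}, $H^l_\Delta(C)$ is a quotient of $C^l=\Sym^lE\otimes\mc O_\Delta$, which is (1). The multiplicity bundle of $\Sym^lE$ in $\mc V$ is trivial, so (2) is Theorem \ref{thm:hai}(3).

For (3), translate $p_1$ to the origin and write $A=\C\oplus A_+$. Let $\Sigma_a$ be the complex with terms
\[
\Sigma_a^j=\bigoplus_{T\subset\{1,\dots,a\},\ |T|=j}\Sym^jE\otimes E^{\otimes T^c}
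\]
and differential given by signed multiplication. Apart from the factor $P$, the complex $C$ is the direct sum of the complexes $(A_+\otimes E)^{\otimes T'}\otimes\Sigma_{l-|T'|}$ over the subsets $T'$ of $\{1,\dots,l\}$. Clearly $H^a(\Sigma_a)=0$ for $a\geq1$. So $H^l(C)=0$ and $H^{l-1}(C)=H^{l-1}(\Sigma_l)\otimes\mc O_\Delta$.

By Schur--Weyl duality, the part of $\Sigma_l$ belonging to an irreducible representation $\sigma$ of $\mf S_l$ has multiplicity complex dual to $\bigoplus_T\sigma^{\mf S_T}$, with signed inclusions as maps. Only the trivial and the standard representation contribute in degree $l-1$. The trivial one gives the augmented chain complex of a simplex, which is exact. In the standard one, let $v_t$ span the line fixed by the stabilizer of $t$. The homology in degree $l-1$ is then the kernel of
\[
(c_t)_t\longmapsto(\pm c_tv_t\pm c_{t'}v_{t'})_{t<t'}.
\]
If $l\geq3$, any two of the $v_t$ are independent and the kernel is zero. If $l=2$ it is a line. This proves (3).

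For (4), the reduced fiber of $\widetilde H_2\times\A$ over a point $(p,p,p)$ is the projective line of ideals $\mf a$ of colength two supported at $p$. On this line $\mc P=\mc O_{\mathbf P^1}\oplus\mc O_{\mathbf P^1}(1)$, so $\mc V$ has the quotient $\wedge^2E\otimes\mc O_{\mathbf P^1}(-1)$. The sheaf $\mc I$ has the quotient $\mc O_{\mathbf P^1}(-1)$ whose fiber at $\mf a$ is the image of $\mf a$ in the cotangent space at $p$. Hence $\mc V\otimes\mc I$ surjects onto $\mc O_{\mathbf P^1}(-2)$. The functor $H^1$ is right exact, because the fibers have dimension at most one, and so $H^1(D)\neq0$.
\end{proof}

\subsection{Comparison of the two complexes}

\begin{prop}\label{prop:comp}
For all $n,l\geq0$ the following hold.
\begin{enumerate}
\item The identification of generic fibers extends to an isomorphism $C\simeq D$ in the derived category of $\mc O$-modules.
\item The module $\Ext^i_{\mc O}(C,D)$ is zero for $i<0$ and torsion-free for $i=0$.
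\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n+l$. If $n=0$ or $l=0$, both complexes are $\mc O\otimes E^{\otimes l}$. Assume $n,l\geq1$ and let $U=\A^{n+l}\smallsetminus\Delta$.

The open sets of Lemma \ref{lem:fact}, with both groups nonempty, cover $U$. By induction and the K\"unneth formula, on $U$ the sheaves $\mc Ext^i(C,D)$ vanish for $i<0$ and $\mc Ext^0(C,D)$ is torsion-free. So morphisms $C|_U\to D|_U$ are the sections of the latter sheaf, and they are determined by their generic fibers. The isomorphisms provided by induction therefore glue to an isomorphism $C|_U\simeq D|_U$. By uniqueness it commutes with $\GL(E)$ and with translations.

Put $\Gamma=\RG(U,C)\simeq\RG(U,D)$. By Lemma \ref{lem:bounds}(2), the maps
\[
H^i(C)\longrightarrow H^i(\Gamma)\longleftarrow H^i(D)
\]
are bijective for $i\leq n+l-3$ and injective for $i=n+l-2$. We prove (1) by cases.

\emph{The case $n\geq3$.} We get $H^l(C)=H^l(D)=0$. So both $C$ and $D$ map isomorphically to $\tau_{\leq l-1}\Gamma$.

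\emph{The case $n=2$.} The same conclusion holds once we know that $H^l(C)=0$. We have $N=R[P]$ by Lemma \ref{lem:N}(3). By the first fundamental theorem of invariant theory \cite{pro}, $C^l$ is then spanned over $P$ by the tensors
\begin{equation}\label{eq:taut}
f_1(X,Y)\phi(e_1)\otimes\dots\otimes f_l(X,Y)\phi(e_l),\qquad f_t\in A,\ e_t\in E.
\end{equation}
These lie in the image of $C^{l-1}$.

\emph{The case $n=1$, $l\geq3$.} By Lemma \ref{lem:one}(3), $C\simeq\tau_{\leq l-2}\Gamma$, and there are injections
\[
H^{l-1}(D)\hookrightarrow H^{l-1}(\Gamma)\hookrightarrow H^l_\Delta(C).
\]
Parts (1) and (2) of that lemma force $H^{l-1}(D)=0$. So $D\simeq\tau_{\leq l-2}\Gamma$ as well.

\emph{The case $n=1$, $l=2$.} We treat the two isotypic parts separately. On the $\Sym^2E$-part, both complexes are $\tau_{\leq0}\Gamma$ by Lemma \ref{lem:one}(2),(3). On the $\wedge^2E$-part, Lemma \ref{lem:one}(1),(3) gives $H^1(\Gamma)=H^1(C)=\wedge^2E\otimes\mc O_\Delta$. The submodule $H^1(D)$ is nonzero by Lemma \ref{lem:one}(4), and it is stable under $\GL(E)$ and translations. It is therefore the whole module, and both complexes are $\tau_{\leq1}\Gamma$.

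\emph{The case $n=l=1$.} Both complexes are $E$ tensored with the ideal of $\Delta$.

This proves (1), and shows that $H^i(C)=0$ for $i\geq l$. By Lemma \ref{lem:bounds}(2), the complex $\mathrm R\!\Hom(C,\RG_\Delta D)$ has cohomology only in degrees at least $(n+l-1)-(l-1)\geq1$. So $\Ext^i(C,D)$ injects into $\Ext^i(C|_U,D|_U)$ for $i\leq0$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Proposition \ref{prop:comp} and Lemma \ref{lem:bounds}(1), we have $H^l(C(n,l))=0$ for all $l\geq1$. Induction on $l$, starting from $B^G=P$, shows that $(B\otimes V^{\otimes l})^G$ is spanned over $P$ by the tensors \eqref{eq:taut}. These have coefficients in $R[P]$. Hence $Q=N/R[P]$ satisfies
\[
\bigl(Q\otimes\Sym^l(V^*\otimes E)\otimes V^{\otimes l}\bigr)^G=0
\]
for all $l$ and $E$. Taking $\dim E\geq l$ gives $(Q\otimes\mf g^{\otimes l})^G=0$. The center of $G$ acts trivially on $Q$, and every irreducible representation of $\mathrm{PGL}_n$ occurs in some $\mf g^{\otimes l}$. Thus $Q=0$.
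\end{proof}

\section{Koszul homology}\label{sec:kos}

In this section we prove Theorem D. Recall that $K=S\otimes\wedge^\bullet\mf g^*$. We view $K_1$ as the module of matrices over $S$, with $\partial M=\tr(MZ)$. From now on complexes are indexed homologically.

Put $c=n^2-n$. Since $I$ has height $c$, we have $H_r(K)=0$ for $r>n$, and $H_n(K)\simeq\Ext^c_S(R,S)$ is a torsion-free $R$-module. Localizing at the prime $I$ shows that $H_r(K)$ has rank $\binom nr$ over $R$.

\subsection{Restriction to Borel subalgebras}
Let $\mc K=\wedge^\bullet\mf b^*$ be the Koszul complex on $\widetilde{\mf G}$ of $Z$, now regarded as a section of $\mf b$. Let $L$ be a \v Cech complex computing $\RG(\widetilde{\mf G},\mc K)$. Restriction of linear forms makes $L$ a differential graded $K$-module, and acting on the section $1$ defines a $K$-linear map
\[
\eta:K\longrightarrow L .
\]
The $\theta_i$ are cycles of $\mc K$, so the exterior algebra $\Lambda$ on $\theta_1,\dots,\theta_n$ also acts on $L$. We let $W$ permute the $\theta_i$.

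\begin{lemm}\label{lem:L}
We have $H_*(L)=N\otimes\Lambda$. The map $H_*(\eta)$ sends the class of $w_{m_1}\wedge\dots\wedge w_{m_r}$ to $\vartheta_{m_1}\cdots\vartheta_{m_r}$, where $\vartheta_m=\sum_im(p_i)\theta_i$.
\end{lemm}

\begin{proof}
Let $\mc F^r\subset\mc K$ be the ideal generated by $\Lambda^r$. Then $\mc F^r/\mc F^{r+1}=\Lambda^r[r]\otimes\mc A$. By Theorem \ref{thm:gin}, its derived global sections are $N\otimes\Lambda^r$, placed in homological degree $r$. It follows that $\RG(\mc F^r)$ has no homology below degree $r$, and that the maps
\[
H_r(L)\longleftarrow H_r(\RG(\mc F^r))\longrightarrow N\otimes\Lambda^r
\]
are bijective. For the second claim, the matrix $w_m$ lies in $\mf b$ and has diagonal entries $m(p_i)$. So the linear form $\tr(w_m\,\cdot)$ restricts to $\vartheta_m$ on $\mf b$.
\end{proof}

\begin{lemm}\label{lem:image}
The image of $H_r(\eta)$ is $(N\otimes\Lambda^r)^W$, and it is spanned over $R$ by the products $\vartheta_{m_1}\cdots\vartheta_{m_r}$. The map $H_n(\eta)$ is a split injection.
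\end{lemm}

\begin{proof}
By Theorem \ref{thm:gen}, $(N\otimes\Lambda)^W$ is spanned over $R$ by $(P\otimes\Lambda)^W$. The latter is the algebra of symmetric tensors in the $n$th tensor power of the superalgebra $A\oplus A\theta$. In characteristic zero it is generated by power sums. These are the elements $\sum_im(p_i)$, which lie in $R$, and the $\vartheta_m$.

Hence the image of $H_r(\eta)$ contains $(N\otimes\Lambda^r)^W$. This is a direct summand of rank $\binom nr$ of the torsion-free $R$-module $N\otimes\Lambda^r$. Since $H_r(K)$ has the same rank, the image equals this summand and the kernel is torsion. Finally, $H_n(K)$ has no torsion.
\end{proof}

\subsection{A duality argument}
We now use the self-duality of $K$ to pass from degree $n$ to all degrees.

\begin{prop}\label{prop:kos}
The map $\eta$ induces an isomorphism $H_*(K)\simeq(N\otimes\Lambda)^W$.
\end{prop}

\begin{proof}
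Only injectivity remains. We work in the derived category of $S$-modules. For $M=K$ or $L$, the truncation map $H_n(M)[n]\to M$ induces
\[
\epsilon_M:\Hom(M,S[n^2])\longrightarrow\Ext^c_S(H_n(M),S).
\]
Each $H_r(L)$ is Cohen--Macaulay of codimension $c$, so $\Ext^j_S(H_r(L),S)=0$ for $j\neq c$. The modules $H_r(L)$ with $r<n$ therefore contribute to $\Hom(L,S[j])$ only for $j<n^2$, and $\epsilon_L$ is bijective.

The same argument shows that $\epsilon_K$ is bijective after localizing at $I$. Now $\Hom(K,S[n^2])$ is free of rank one over the domain $R$, generated by the projection $\pi$ onto the top term of $K$. So $\epsilon_K$ is injective.

By Lemma \ref{lem:image}, the map $\Ext^c_S(H_n(\eta),S)$ is surjective. Combining these facts, we find $\lambda:L\to S[n^2]$ with $\lambda\circ\eta=\pi$. Compose $\lambda$ with the action $K\otimes_SL\to L$, and let
\[
\rho:L\longrightarrow\Hom_S(K,S[n^2])
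\]
be the adjoint map. Since $\eta$ is $K$-linear, $\rho\circ\eta$ is adjoint to the pairing $a\otimes b\mapsto\pi(a\wedge b)$ on $K$. This pairing is perfect. So $\rho\circ\eta$ is an isomorphism, and $H_*(\eta)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem D]
The first assertion follows from Lemmas \ref{lem:L} and \ref{lem:image} and Proposition \ref{prop:kos}. In particular $H=H_r(K)$ is generated by $H^G$. Thus $G$ acts trivially on $H/\mf mH$, and the Reynolds operator gives $(\mf mH)^G=R^G_+H^G$. By Lemma \ref{lem:N}(1) we have $R^G=P^W$ and $H^G=(P\otimes\Lambda^r)^W$. Therefore
\begin{equation}\label{eq:gens}
H/\mf mH=H^G/P^W_+H^G=(\overline P\otimes\Lambda^r)^W .
\end{equation}
The class of $w_{m_1}\wedge\dots\wedge w_{m_r}$ corresponds to that of $\vartheta_{m_1}\cdots\vartheta_{m_r}$.
\end{proof}

\section{Application to the conjectures of Hreinsd\'ottir}\label{sec:app}

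We treat in turn the beginning of the resolution, its end, and its first rows.

\subsection{First syzygies}

\begin{proof}[Proof of Theorem A]
The module of relations is the module $Z_1$ of cycles in $K_1$, and $H_1(K)$ is its quotient by the Koszul relations. Taking the coefficient of $\theta_1$ embeds $(\overline P\otimes\Lambda^1)^W$ in $\overline P$ and sends $\vartheta_m$ to $m(p_1)$. So by \eqref{eq:gens}, $H_1(K)\otimes\C$ is the image of $\C[x_1,y_1]$ in $\overline P$.

Every linear form $\alpha x_1+\beta y_1$ is a root of a monic polynomial of degree $n$ whose other coefficients lie in $P^W_+$. Hence all forms of degree $n$ in $x_1,y_1$ vanish in $\overline P$. For $d<n$ the element $x_1^d$ is nonzero in $\overline P$, as it is nonzero in the classical coinvariant algebra obtained by setting all $y_i=0$. The forms of degree $d$ are an irreducible representation of $\GL_2$, so they inject into $\overline P$. Thus the $w_m$ with $\deg m\leq n-1$ minimally generate $H_1(K)$.

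Take as a basis of $K_1$ the cycle $w_1$ and the matrix units other than $e_{nn}$. We see that the elements listed in the theorem generate $Z_1$. Suppose that a linear combination of them with constant coefficients lies in $\mf mZ_1$. By the previous paragraph it involves only Koszul relations. Its entries are then quadrics, so it equals
\[
q\cdot 1+\ell X+\ell'Y
\]
for a quadric $q$ and linear forms $\ell,\ell'$. It vanishes modulo $I$. Since $n\geq3$, the matrices $1,X,Y$ are independent for a general commuting pair, so $\ell=\ell'=0$. Its $(n,n)$ entry is zero, so $q=0$. The Koszul relations among linearly independent quadrics are linearly independent, and minimality follows.

The formula for $\Tor_2$ is obtained by discarding $w_1$ together with the redundant generator $z_{nn}$.
\end{proof}

\subsection{The canonical module}

\begin{proof}[Proof of Theorem B]
The off-diagonal $z_{ij}$ form a regular sequence \cite[Theorem 1]{knu}. So the projection from $K$ to the Koszul complex of $z_{11},\dots,z_{nn}$ over $S/J$ is a quasi-isomorphism of differential graded algebras. It identifies $H_n(K)$ with $(J:I)/J$ and sends $w_{m_1}\wedge\dots\wedge w_{m_n}$ to $\delta(m_1,\dots,m_n)$. By \eqref{eq:gens} we obtain a bigraded isomorphism
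\[
\bigl((J:I)/J\bigr)\otimes_R\C\ \simeq\ \overline P^{\,\sgn},\qquad\delta(m_1,\dots,m_n)\longmapsto\det\bigl(m_j(p_i)\bigr).
\]
Part (2) now follows from Theorem \ref{thm:cat}.

The alternant $\det(m_j(p_i))$ vanishes in $\overline P$ if some $m_j$ has degree at least $n$, because the corresponding column does. It also vanishes if no $m_j$ equals $1$, because the sum of the rows then has entries in $P_+^W$. This proves (1).

Among the operators in Theorem \ref{thm:cat}, only $\sum_iy_i\,\partial/\partial x_i$ does not lower the total degree. So the top degree of $\overline P$ is $\binom n2$, and the part of this degree is the irreducible representation of $\GL_2$ generated by the Vandermonde determinant. This proves (3).

The alternants attached to sets of $n$ distinct monomials form a basis of $P^{\sgn}$, and those of least degree remain independent in $\overline P$. They use all $\binom{k+1}2$ monomials of degree less than $k$, and $s$ of the $k+1$ monomials of degree $k$. This gives $d_{\min}$ and the number of generators in (4). As $J$ is generated by a regular sequence of $c$ quadrics, a generator of $(J:I)/J$ of degree $d$ is dual to an element of $\Tor_c^S(R,\C)$ of degree $2c-d$. The regularity of a Cohen--Macaulay ring is attained at the end of its resolution, so it equals $c-d_{\min}$.
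\end{proof}

\begin{rema}
Since $J$ is radical, $(J:I)$ is the ideal of the closure of the set of pairs whose commutator is diagonal and nonzero. A conjecture of Tao, recorded in \cite{knu}, proposes to define this variety by the determinants in which every $m_j$ is a power of $x$ or of $y$. Hreinsd\'ottir \cite{hre2} noticed that for $n=4$ these miss an element of bidegree $(2,2)$. In fact they do not suffice even set-theoretically for any $n\geq4$. Take
\[
X=\diag(0,0,1,1,2,\dots,n-3),\qquad Y=\diag(0,1,0,1,2,\dots,n-3).
\]
The diagonals of all powers of $X$ and of $Y$ are orthogonal to $(1,-1,-1,1,0,\dots,0)$. But the joint eigenvalues are distinct, so some $\delta(m_1,\dots,m_n)$ is nonzero at this pair. Theorem B(1) is the corrected form of the conjecture.
\end{rema}

\subsection{The first rows of the Betti table}
Give $\mf g^*\subset K_1$ internal degree $2$. Define the \emph{weight} of a homogeneous element of a complex to be its internal degree minus its homological degree. Differentials raise the weight by one, and the $j$th row of the Betti table records the part of $\Tor^S(R,\C)$ of weight $j$. The cycle $w_m$ has weight $\deg m+1$, and we give $m\in\wedge^1A$ the same degrees as $w_m$.

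\begin{lemm}\label{lem:free}
The surjection $R\otimes\wedge^\bullet A\to H_*(K)$ defined by $m\mapsto w_m$ is injective in weights at most $n$.
\end{lemm}

\begin{proof}
The kernel is stable under $G$, and the conjugates of diagonal pairs are dense in the spectrum of the domain $R$. So it is enough to show that an element of the kernel, of weight at most $n$, restricts to zero on diagonal pairs.

In homological degree $r$ this restriction is a polynomial $f(p_1,\dots,p_n;s_1,\dots,s_r)$ of degree at most $n-r$, antisymmetric in the $s_a$. By Lemma \ref{lem:L} and Theorem \ref{thm:gen}, it vanishes under every substitution $s_a=p_{i_a}$ with $i_1,\dots,i_r$ distinct.

Suppose $f\neq0$. Call the set of $i$ such that $x_i$ or $y_i$ occurs in a monomial its support. Let $T$ be maximal among the supports of the monomials of $f$, so that $|T|\leq n-r$. Let $\varepsilon_i$ be the operator setting $p_i=0$. Then $f_T=\prod_{i\in T}(1-\varepsilon_i)f$ is the sum of the terms of $f$ with support $T$, and it is nonzero. Choose distinct $i_1,\dots,i_r$ outside $T$. The substitution $s_a=p_{i_a}$ commutes with $\varepsilon_i$ for $i\in T$, so it kills $f_T$. But on $f_T$ it merely renames variables, a contradiction.
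\end{proof}

\begin{proof}[Proof of Theorem C]
Following Tate \cite{tat}, adjoin to $K$ a polynomial variable $t_m$ of homological degree two for each monomial $m$, with $\partial t_m=w_m$. The variable $t_m$ has weight $\deg m$. We obtain a complex $F=K[t]$ of free $S$-modules, finite-dimensional in each internal degree, with $H_0(F)=R$.

Filter $F$ by the degree in the $t_m$. The first page of the spectral sequence is $H_*(K)[t]$, with differential $\sum_m w_m\,\partial/\partial t_m$. It is a quotient of the complex $R\otimes(\wedge^\bullet A)[t]$, whose homology is $R$ by the algebraic Poincar\'e lemma. By Lemma \ref{lem:free}, the kernel of this quotient map lies in weights at least $n+1$. So the second page agrees with $R$ in weights at most $n-1$. It follows that $H_i(F)$, for $i>0$, lies in weights at least $n$.

Consider the triangle $\tau_{>0}F\to F\to R$. If a graded module lies in degrees at least $d$, its $\Tor_a^S(-,\C)$ lies in degrees at least $d+a$. So the homology of $\tau_{>0}F\otimes^{\mathrm L}_S\C$ lies in weights at least $n$ too. By the long exact sequence, the map
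\[
H_*(F\otimes_S\C)\longrightarrow\Tor^S_*(R,\C)
\]
is bijective in weights at most $n-2$ and injective in weight $n-1$.

In $F\otimes_S\C=(\wedge^\bullet\mf g)[t]$, the differential sends $t_1$ to the identity matrix and kills the other generators. Its homology is therefore
\[
\wedge^\bullet(\mf g/\C)\otimes\C[t_m:\deg m\geq1].
\]
There are $d+1$ monomials of degree $d$. Counting homological degree by $u$ and weight by $v$, we obtain the series in the theorem.
\end{proof}

\end{document}
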